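\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}\ }

\begin{document}

\title[Commensurable spectra]{Normal forms and manifolds with periodic Schr\"odinger group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schr\"odinger group of a compact manifold is periodic when its Laplace eigenvalues are commensurable. We show that this forces flatness for any metric on the two-torus with a single Diophantine foliation by geodesics, and for any metric near a flat one on a torus of any dimension. We also find all closed orientable surfaces with a Killing field which have this property. The main ingredient is a non-perturbative positivity property of the quartic term of the Birkhoff normal form.
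\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed connected manifold, $g$ a smooth metric and $\Delta\geq0$ its Laplacian. Since $0$ is an eigenvalue, the propagator $e^{iT\Delta}$ is a multiple of the identity for some $T>0$ if and only if
\begin{equation}\label{comm}
\Spec(\Delta)\subset\alpha\bbZ
\end{equation}
for some $\alpha>0$. We then call the spectrum \emph{commensurable}. This happens on round spheres, and on the flat tori whose period lattice has a Gram matrix proportional to a rational one, which we call \emph{rational}. On such spaces every quantum state is exactly revived, and the resulting phenomena have been much studied (see \cite{kr}, \cite{ta}, \cite{ro}). The converse problem is to decide which metrics satisfy (\ref{comm}).

For the wave group the corresponding question was answered in the seventies. The spectrum of $\sqrt\Delta$ clusters near an arithmetic progression exactly when the geodesic flow is periodic (\cite{dg}, \cite{we}, \cite{cv79}). The methods used there do not reach (\ref{comm}). At energy $\lambda$, a unit of Schr\"odinger time corresponds to a geodesic length of order $\sqrt\lambda$, far outside the range of the trace formula. Moreover, as flat tori show, the geodesic flow need not be periodic.

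The closest rigidity theorem that we know is due to Engman \cite{en1} and Zelditch \cite{ze1}: a sphere of revolution with the multiplicities $1,3,5,\dots$ is round. Condition (\ref{comm}) says nothing about multiplicities, and we know of no earlier converse under this condition alone.

In this paper we solve the converse problem for an open set of metrics on tori and for all orientable surfaces with a continuous symmetry. Recall that $\omega\in\bbR^n$ is Diophantine if $|\omega\cdot k|\geq C^{-1}|k|^{-C}$ for some $C$ and all $k\in\bbZ^n\setminus0$.

\begin{definition}\label{kron}
A metric on an $n$-torus is of \emph{Kronecker type} if there are global coordinates $x\in\bbR^n/2\pi\bbZ^n$ and a Diophantine vector $\omega$ such that the lines $t\mapsto x+t\omega$ are unit speed geodesics. In these coordinates let $G=(g^{ij})$, and let $\bar G$ be its mean for Lebesgue measure. The metric is \emph{pinched} if $\bar G^{-1/2}G\bar G^{-1/2}-I$ has Hilbert--Schmidt norm at most $1/5$ at every point.
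\end{definition}

In other words, we ask for one KAM torus which projects diffeomorphically onto $X$. Nothing is assumed about the other geodesics.

\begin{theorem}\label{main}
Let $g$ be a metric of Kronecker type on an $n$-torus, and if $n\geq3$ assume that it is pinched. If $g$ is not flat, then for every $t\neq0$ the spectrum of $e^{it\Delta}$ is the whole unit circle. In particular $g$ has commensurable spectrum if and only if it is flat and rational.
\end{theorem}

Thus for a non-flat metric of this kind $\|e^{it\Delta}-e^{i\theta}\|=2$ for all real $\theta$ and all $t\ne0$.

\begin{corollary}\label{near}
For each $n\geq2$ there is an $r$ such that the conclusions of Theorem \ref{main} hold for all smooth metrics in a $C^r$ neighborhood of the flat metrics on the $n$-torus.
\end{corollary}

The neighborhood does not depend on $t$, or on the number $\alpha$ in (\ref{comm}).

\begin{theorem}\label{kill}
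A closed orientable surface with a non-zero Killing field has commensurable spectrum if and only if it is a round sphere or a rational flat torus.
\end{theorem}

We do not solve the problem for arbitrary metrics. Our arguments need an invariant torus, so they say nothing about hyperbolic surfaces, for instance. We also do not know whether pinching is needed when $n\geq3$.

The flatness criterion behind Theorem \ref{main} may be compared with those of Hopf \cite{ho}, Burago--Ivanov \cite{bi} and Bangert \cite{ba}. Their hypotheses concern all geodesics or all rotation directions, whereas ours concerns four Taylor coefficients at one invariant torus. The use of quasimodes attached to such tori goes back to Lazutkin and Colin de Verdi\`ere (see \cite{la}, \cite{cv77}).

Section 2 computes the quartic term of the classical normal form and shows that it vanishes only for flat metrics. Section 3 constructs the quantum normal form and identifies its leading terms with the classical ones. Section 4 contains the proofs of Theorem \ref{main} and Corollary \ref{near}, and Section 5 that of Theorem \ref{kill}.

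\section{The quartic term of the classical normal form}\label{class}

Let $g$ be of Kronecker type. We work in the coordinates of Definition \ref{kron} and write $\langle f\rangle$ for the mean of $f$. We regard $G$ both as a matrix and as a bilinear form on covectors. Since $\omega$ is Diophantine, the homological equation
\begin{equation}\label{hom}
\omega\cdot\nabla u=f-\langle f\rangle,\qquad\langle u\rangle=0,
\end{equation}
has a unique smooth solution for every smooth $f$.

\begin{lemma}\label{const}
There is a constant covector $c$ with $Gc=\omega$ and $c\cdot\omega=1$.
\end{lemma}

\begin{proof}
Let $Z=\omega\cdot\partial_x$ and $c=g(Z,\cdot)$. As $Z$ is a unit geodesic field,
\[
(L_Zc)(Y)=g(\nabla_ZZ,Y)+g(Z,\nabla_YZ)=0
\]
for every $Y$. The coefficients of $c$ are therefore constant along the lines $x+t\omega$, which are dense.
\end{proof}

The classical normal form at the torus $p=c$ is obtained by solving the Hamilton--Jacobi equation
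\[
G(c+\xi+\nabla S,\,c+\xi+\nabla S)=1+2\,\omega\cdot\xi+\sum_{j\geq2}q_j(\xi),
\qquad S=\sum_{j\geq2}S_j(x,\xi),
\]
with $q_j$ and $S_j$ homogeneous polynomials of degree $j$ in $\xi$. By Lemma \ref{const} this amounts to the recursion
\begin{equation}\label{clrec}
q_j=\langle r_j\rangle,\qquad 2\,\omega\cdot\nabla S_j=q_j-r_j,\qquad\langle S_j\rangle=0,
\end{equation}
where $r_2=G(\xi,\xi)$ and, for $j\geq3$,
\[
r_j=2G(\xi,\nabla S_{j-1})+\sum_{\substack{k+l=j\\ k,l\geq2}}G(\nabla S_k,\nabla S_l).
\]
Let $B$ be the symmetric matrix-valued function defined by
\[
\omega\cdot\nabla B=G-\bar G,\qquad\langle B\rangle=0,
\]
and put $b=B(\xi,\xi)$.

\begin{lemma}\label{quartic}
One has
\begin{equation}\label{q4}
q_4(\xi)=\Big\langle\dive(B\xi)\,G(\xi,\nabla b)+\tfrac14\,G(\nabla b,\nabla b)\Big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
The first two equations in the recursion give $S_2=-b/2$ and $2\,\omega\cdot\nabla S_3=q_3+G(\xi,\nabla b)$. The third gives
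\[
q_4=\langle2G(\xi,\nabla S_3)\rangle+\tfrac14\langle G(\nabla b,\nabla b)\rangle.
\]
Now $\dive(G\xi)=\omega\cdot\nabla\dive(B\xi)$. Integrating by parts twice,
\[
\langle2G(\xi,\nabla S_3)\rangle=-2\langle S_3\ \omega\cdot\nabla\dive(B\xi)\rangle
=\langle\dive(B\xi)\ 2\,\omega\cdot\nabla S_3\rangle.
\]
Since $\dive(B\xi)$ has mean zero, the constant $q_3$ does not contribute.
\end{proof}

Formula (\ref{q4}) is exact. Apart from the weight $G$ it is quadratic in $\nabla B$, and this is what lets us determine its sign.

\begin{proposition}\label{pos}
Suppose that $n=2$ or that $g$ is pinched. If $q_4$ is the zero polynomial, then $G$ is constant, and so $g$ is flat.
\end{proposition}

\begin{proof}
\underline{The case $n=2$.} Let $e\neq0$ be a constant vector with $c\cdot e=0$. The symmetric matrix $G-\omega\otimes\omega$ annihilates $c$, so
\[
G=\omega\otimes\omega+\gamma\,e\otimes e
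\]
for a positive function $\gamma$. Hence $B=\beta\,e\otimes e$ with $\omega\cdot\nabla\beta=\gamma-\langle\gamma\rangle$. Choose $\xi$ with $\xi\cdot\omega=0$ and $\xi\cdot e=1$. Then $b=\beta$, $\dive(B\xi)=e\cdot\nabla\beta$ and $G(\xi,\nabla b)=\gamma\,e\cdot\nabla\beta$. So (\ref{q4}) becomes
\[
q_4(\xi)=\Big\langle\tfrac54\,\gamma\,(e\cdot\nabla\beta)^2+\tfrac14\big(\gamma-\langle\gamma\rangle\big)^2\Big\rangle.
\]
This vanishes only if $\gamma$ is constant.

\smallskip
\underline{The pinched case.} Formula (\ref{q4}) is unaffected by linear changes of coordinates, so we may assume that $\bar G=I$. Put
\[
T_k=\partial_kB,\qquad\tau_k=\Tr T_k,\qquad v_j=\sum_k\partial_kB^{kj},\qquad|T|^2=\sum_k\Tr T_k^2.
\]
Thus $\partial_kb=T_k(\xi,\xi)$ and $\dive(B\xi)=v\cdot\xi$. Let $\xi$ be a standard Gaussian vector. Then
\[
\mathbb E\,[\partial_kb\ \partial_lb]=\tau_k\tau_l+2\Tr(T_kT_l),\qquad
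\mathbb E\,[(v\cdot\xi)\,\xi_k\,\partial_lb]=v_k\tau_l+2(T_lv)_k.
\]
Therefore $\mathbb E\,q_4=\langle M\rangle$, where
\[
M=\tfrac14G(\tau,\tau)+\tfrac12\sum_{k,l}G^{kl}\Tr(T_kT_l)+G(v,\tau)+2\sum_{k,l}G^{kl}(T_lv)_k.
\]
The eigenvalues of $G$ lie in $[4/5,6/5]$. Also $\sum_k(T_kv)_k=|v|^2$, and the Cauchy--Schwarz inequality gives
\[
\Big|\sum_{k,l}(G-I)^{kl}(T_lv)_k\Big|\leq\tfrac15|T||v|.
\]
It follows that
\begin{align*}
M&\geq\tfrac15|\tau|^2+\tfrac25|T|^2-\tfrac65|v||\tau|+2|v|^2-\tfrac25|T||v|\\
&=\tfrac15\big(|\tau|-3|v|\big)^2+\tfrac15\big(|T|-|v|\big)^2+\tfrac15|T|^2.
\end{align*}
So $\mathbb E\,q_4\geq\frac15\langle|T|^2\rangle$. If $q_4=0$, then $B$ is constant and $G=\bar G$.
\end{proof}

\section{The quantum normal form and its link with the classical one}\label{quant}

Conjugation by $(\det g)^{1/4}$ makes $\Delta$ unitarily equivalent to the operator
\[
P=\sum_{j,k}D_jG^{jk}D_k+V,\qquad D_j=-i\partial_j,
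\]
on $L^2(dx)$, where $V$ is a smooth real function. For $h>0$ we write a lattice point $m\in\bbZ^n$ as
\begin{equation}\label{mxi}
m=h^{-1}c+\xi.
\end{equation}
Let $\varphi$ be a smooth complex function on the torus, and put $u=e^{im\cdot x+i\varphi}$. Lemma \ref{const} gives the exact identity
\begin{multline}\label{eik}
u^{-1}Pu=h^{-2}+2h^{-1}\omega\cdot\xi+2h^{-1}\omega\cdot\nabla\varphi\\
+G(\xi+\nabla\varphi,\xi+\nabla\varphi)-i\dive\big(G(\xi+\nabla\varphi)\big)+V.
\end{multline}
We look for $\varphi=\sum_{j\geq1}h^j\varphi_j$ which makes the right side independent of $x$. Put
\begin{align*}
R_0&=G(\xi,\xi)-i\dive(G\xi)+V,\\
R_j&=2G(\xi,\nabla\varphi_j)+\sum_{\substack{k+l=j\\k,l\geq1}}G(\nabla\varphi_k,\nabla\varphi_l)-i\dive(G\nabla\varphi_j),\qquad j\geq1.
\end{align*}
Using (\ref{hom}), define successively
\begin{equation}\label{qurec}
\mu_j=\langle R_j\rangle,\qquad2\,\omega\cdot\nabla\varphi_{j+1}=\mu_j-R_j,\qquad\langle\varphi_{j+1}\rangle=0.
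\end{equation}

\begin{lemma}\label{link}
As functions of $\xi$, $\mu_j$ and $\varphi_{j+1}$ are polynomials of degree at most $j+2$. Their homogeneous parts of degree $j+2$ are $q_{j+2}$ and $S_{j+2}$.
\end{lemma}

\begin{proof}
We argue by induction on $j$. The divergence term in $R_j$, and the term $V$ in $R_0$, have degree at most $j+1$. The other terms have degree at most $j+2$, and their part of that degree is $r_{j+2}$. In top degree (\ref{qurec}) is therefore (\ref{clrec}).
\end{proof}

Set
\[
E_h(\xi)=h^{-2}+2h^{-1}\omega\cdot\xi+\operatorname{Re}\sum_{j=0}^4h^j\mu_j(\xi).
\]

\begin{proposition}\label{quasi}
Fix $C>0$. If $m\in\bbZ^n$ is as in (\ref{mxi}), with $|\xi|\leq Ch^{-2/3}$, then
\[
\operatorname{dist}\big(E_h(\xi),\Spec(\Delta)\big)=O(h^{1/3})
\]
as $h\to0$, uniformly in $m$.
\end{proposition}

\begin{proof}
Take $\varphi=\sum_{j=1}^5h^j\varphi_j$ in (\ref{eik}). By (\ref{qurec}),
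\[
Pu=(E+w)u,\qquad E=h^{-2}+2h^{-1}\omega\cdot\xi+\sum_{j=0}^4h^j\mu_j(\xi).
\]
Here $w$ is a finite sum of terms $h^jw_j(x,\xi)$ with $j\geq5$, and $w_j$ is a polynomial of degree at most $j+2$ in $\xi$ with smooth coefficients. Each such term is $O(h^{(j-4)/3})$, so $\sup|w|=O(h^{1/3})$. Since $P$ is self-adjoint and $u\neq0$, the number $E$ lies within $\sup|w|$ of the spectrum. The spectrum is real, so the same is true of $\operatorname{Re}E$.
\end{proof}

\section{The spectrum of the propagator on a torus}\label{tori}

We use van der Corput's fourth derivative test (\cite{ti}, Theorem 5.13). If $f$ is real and $\Lambda\leq|f^{(4)}|\leq2\Lambda$ on $[0,N]$, with $N\geq1$, then
\begin{equation}\label{vdc}
\Big|\frac1N\sum_{0<s\leq N}e^{2\pi if(s)}\Big|\leq C\big(\Lambda^{1/14}+N^{-1/4}\Lambda^{-1/14}\big),
\end{equation}
where $C$ is an absolute constant.

\begin{proof}[Proof of Theorem \ref{main}]
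Suppose that $g$ is not flat. By Proposition \ref{pos} there is a $v\in\bbZ^n$ with $q_4(v)\neq0$. For each small $h$ choose $m_0=h^{-1}c+\xi_0\in\bbZ^n$ with $|\xi_0|\leq\sqrt n$, and set
\[
f_h(s)=E_h(\xi_0+sv),\qquad0\leq s\leq N=\lfloor h^{-2/3}\rfloor.
\]
By Lemma \ref{link}, $\mu_0$ and $\mu_1$ do not contribute to the fourth derivative of $f_h$, and
\[
f_h^{(4)}(s)=24\,q_4(v)\,h^2+O\big(h^3N+h^4N^2\big)=24\,q_4(v)\,h^2\big(1+O(h^{1/3})\big).
\]
Fix $t\neq0$ and an integer $k\neq0$, and apply (\ref{vdc}) to $ktf_h/2\pi$. Then $\Lambda$ is comparable to $h^2$, and we obtain
\[
\frac1N\sum_{s=1}^Ne^{iktf_h(s)}=O\big(h^{1/7}+h^{1/6-1/7}\big).
\]
This tends to $0$ with $h$. By Weyl's criterion the points $e^{itf_h(s)}$, $s=1,\dots,N$, become equidistributed on the unit circle. Proposition \ref{quasi}, applied to $m=m_0+sv$, shows that each of them is within $O(h^{1/3})$ of an eigenvalue of $e^{it\Delta}$. Hence these eigenvalues are dense in the circle.

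In particular (\ref{comm}) implies that $g$ is flat. The eigenvalues of a flat torus are the values of a positive quadratic form on $\bbZ^n$. They are commensurable exactly when this form is proportional to a rational one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{near}]
Fix a flat metric $g_0$ and a Diophantine vector $\omega$. The Hamiltonian of $g_0$ is a non-degenerate quadratic form, so the KAM theorem in finite differentiability applies, together with its regularity statement (see \cite{sa}). It gives an integer $r$, depending only on $n$ and on the Diophantine exponent of $\omega$, with the following property. If $g$ is smooth and sufficiently $C^r$ close to $g_0$, there is a smooth diffeomorphism $\psi$ of the torus such that the curves $t\mapsto\psi(x+t\omega)$ are geodesics of $g$. Moreover $\psi$ tends to the identity in $C^1$ as $g\to g_0$ in $C^r$.

These curves are dense, so they all have the same speed, and we rescale $\omega$ to make it $1$. Thus $g$ is of Kronecker type. Since $\psi^*g$ is uniformly close to the constant metric $g_0$, it is also pinched.
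\end{proof}

\section{Surfaces with a Killing field}\label{rev}

We now prove Theorem \ref{kill}. The ``if'' part is clear. A closed orientable surface with a non-zero Killing field is a torus or a sphere, and we treat the two cases in turn.

On a torus a Killing field is conformal, and so it is constant in flat conformal coordinates. If its orbits are dense, the metric is flat. Otherwise
\[
g=\rho(x)(dx^2+dy^2)
\]
on a quotient of $\bbR^2$ in which the vertical lines close up. For $0<\kappa^2<\min\rho$, the graph of the form $\sqrt{\rho-\kappa^2}\,dx+\kappa\,dy$ is a regular Liouville torus of the unit speed geodesic flow. On it the flow is smoothly conjugate to a linear one. Over one period in $x$, the coordinate $y$ advances by $\int\kappa(\rho-\kappa^2)^{-1/2}dx$, which is strictly increasing in $\kappa$. The frequency vector is therefore Diophantine for some $\kappa$. So $g$ is of Kronecker type, and Theorem \ref{main} applies.

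On the sphere every invariant torus has caustics, and Proposition \ref{pos} is not available. We use an exact trace identity instead, together with the following observation.

\begin{lemma}\label{poly}
Let $F\sim F_2+F_1+F_0+\cdots$ be a classical symbol on a connected open cone in $\bbR^2$, with $F_j$ homogeneous of degree $j$. Suppose that
\[
\operatorname{dist}(F(z),\alpha\bbZ)=O(|z|^{-\infty})
\]
for $z$ in a translate of $\bbZ^2$, uniformly on closed subcones. Then $F_2$, $F_1$ and $F_0$ are polynomials, and the other terms vanish.
\end{lemma}

\begin{proof}
For $v\in\bbZ^2$ let $\delta_vF(z)=F(z+v)-F(z)$. The symbol $\delta_v^3F$ has order $-1$. At lattice points it lies within $O(|z|^{-\infty})$ of $\alpha\bbZ$, so there it is itself $O(|z|^{-\infty})$. The directions of lattice points are dense, so all its homogeneous terms vanish.

If $j$ were the largest index with $\partial_v^3F_j\not\equiv0$, then $\partial_v^3F_j$ would be the leading term of $\delta_v^3F$. Hence $\partial_v^3F_j=0$ for all $j$ and $v$, and each $F_j$ is a polynomial of degree at most two.
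\end{proof}

Write the metric on the sphere as
\[
g=dr^2+R(r)^2d\theta^2=\rho(x)(dx^2+d\theta^2),\qquad0<r<L,\quad x\in\bbR,
\]
and assume (\ref{comm}). By the \emph{sector} $m$ we mean the space of functions proportional to $e^{im\theta}$ on each parallel. The proof that $g$ is round has four steps.

\step1 \emph{The function $R$ has a single critical point, and it is non-degenerate.}

Let $W=R^{-2}$, which tends to infinity at both ends of $(0,L)$. Let $u_*=W(r_0)$ be its largest critical value, attained at a critical point $r_0$. The set $\{W\leq u_*\}$ is a closed interval, possibly a point, and it contains all the critical points. For $u\geq u_*$ put
\[
J(u)=\frac1\pi\int(u-W)_+^{1/2}\,dr,
\]
so that for $u>u_*$
\[
J'(u)=\frac1{2\pi}\int_{W<u}(u-W)^{-1/2}\,dr.
\]
In the sector $m>0$, the operator $m^{-2}\Delta$ is a semiclassical Schr\"odinger operator with $h=1/m$ and principal symbol $p^2+W$. Its energy curves above $u_*$ are regular circles. The Bohr--Sommerfeld rules to all orders \cite{cv05} therefore provide a classical symbol $F$ on the cone $\{m>0,\ I>mJ(u_*)\}$, with
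\[
F_2(I,m)=m^2J^{-1}(I/m).
\]
The numbers $F(k+\frac12,m)$ lie within a rapidly decreasing distance of $\Spec(\Delta)$, uniformly on closed subcones.

By Lemma \ref{poly}, $J^{-1}$ is a polynomial of degree at most two. Since $J(u)\sim L\sqrt u/\pi$ at infinity, the degree is exactly two. Thus
\begin{equation}\label{period}
J'(u)=\kappa\,(u-u_0)^{-1/2}\qquad(u>u_*)
\end{equation}
for some $\kappa>0$ and some $u_0\leq u_*$.

Suppose that $u_0=u_*$. Then the quotient
\[
\frac{\pi\big(J(u)-J(u_*)\big)}{\sqrt{u-u_*}}=\int\frac{(u-W)_+^{1/2}-(u_*-W)_+^{1/2}}{\sqrt{u-u_*}}\,dr
\]
does not depend on $u$. The integrand lies between $0$ and $1$, and as $u\downarrow u_*$ it tends to the indicator function of $\{W=u_*\}$. So the quotient equals the measure of that set. But for $u>u_*$ the integrand equals $1$ on that set and is positive on $\{u_*<W<u\}$, which is a contradiction.

Hence $u_0<u_*$, and $J'$ stays bounded as $u\downarrow u_*$. If $\{W\leq u_*\}$ were not a point, it would contain a one-sided neighborhood of $r_0$. On that neighborhood
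\[
0<u-W\leq u-u_*+C(r-r_0)^2,
\]
and $J'(u)$ would tend to infinity. So $r_0$ is the only critical point, and $W\geq u_*$ everywhere. Finally,
\[
2\pi J'(u)\geq\frac{|\{W<u\}|}{\sqrt{u-u_*}},
\]
and the right side would be unbounded if $W''(r_0)=0$.

\step2 \emph{After rescaling $g$, there are constants $C>-1$ and $E$ such that for all large $m$ the eigenvalues in the sector $m$ are}
\begin{equation}\label{exact}
(\ell+\tfrac12)^2+Cm^2+E,\qquad\ell=m,m+1,\dots
\end{equation}

For surfaces of revolution as in Step 1 we have Colin de Verdi\`ere's global normal form (\cite{cv80}, Section 6; see also \cite{ze2}). It gives a classical symbol $F(y,m)$ of order two, smooth up to the boundary of the cone $|m|\leq y$. This symbol is even in $m$ and has $F_2>0$ and $F_1=0$. With finitely many exceptions, the eigenvalues in the sector $m$ are the numbers
\[
\lambda_{\ell,m}=F(\ell+\tfrac12,m)+O(\ell^{-\infty}),\qquad\ell\geq|m|,
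\]
each counted once. By Lemma \ref{poly},
\[
\lambda_{\ell,m}=A(\ell+\tfrac12)^2+Cm^2+E+O(\ell^{-\infty}),\qquad A>0,\quad A+C>0.
\]
Taking second differences shows that $2A$ and $2C$ belong to $\alpha\bbZ$. The remainder therefore takes its values in the discrete set $\frac\alpha8\bbZ-E$, and so it vanishes for large $\ell$. We rescale $g$ so that $A=1$.

\step3 \emph{In (\ref{exact}) one has $C=0$ and $E=-\frac14$.}

In the sector $m\geq1$ the eigenvalue equation is $-\phi''+m^2\phi=\lambda\rho\phi$ on $\bbR$. The reciprocals of the eigenvalues are thus the eigenvalues of the positive operator $K_m$ on $L^2(\bbR)$ with kernel
\[
\frac1{2m}\,\rho(x)^{1/2}e^{-m|x-y|}\rho(y)^{1/2}.
\]
Its trace is $a/m$, where $a=\frac12\int\rho\,dx$. This identity is due to Engman \cite{en2}. Put
\[
p_k(z)=(k+\tfrac12+z)^2+Cz^2+E,\qquad\Phi(z)=\sum_{k\geq0}\frac1{p_k(z)}.
\]
Then $\Phi$ is meromorphic on $\bbC$, and by Step 2 we have $\Phi(m)=a/m$ for all large integers $m$.

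Since $C>-1$, the form $(s+z)^2+Cz^2$ has no zero with $s\geq0$ and $\operatorname{Re}z\geq0$ other than $(0,0)$. By homogeneity, $|p_k(z)|$ is at least a constant times $(k+|z|)^2$ when $\operatorname{Re}z$ is large. So $\Phi(z)-a/z$ is holomorphic and bounded in a right half-plane. Its zeros at the integers violate the Blaschke condition, and hence $\Phi(z)=a/z$ identically.

Suppose that $C\neq0$. The discriminants
\[
d_k=-4C(k+\tfrac12)^2-4(1+C)E
\]
of the polynomials $p_k$ are then all different. For large $k$, $p_k$ has a simple root $z_0\neq0$, and $p_k'(z_0)^2=d_k$. Since $p_k(z_0)$ is quadratic in $k$, at most one other polynomial $p_{k'}$ vanishes at $z_0$. The function $\Phi$ is regular at $z_0$, so such a $k'$ must exist and must satisfy $p_{k'}'(z_0)=-p_k'(z_0)$. This gives $d_{k'}=d_k$, a contradiction.

Thus $C=0$. Comparison with the telescoping sum $\sum_{\ell\geq m}1/\ell(\ell+1)=1/m$ now gives
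\[
\Phi(m)=\frac1m-\frac{E+1/4}{3m^3}+O(m^{-4}),
\]
so $E=-\frac14$.

\step4 \emph{The metric is round.}

The unit sphere corresponds to $\rho_0(x)=\cosh^{-2}x$. By Step 3, for large $m$ the operators $K_m$ built from $\rho$ and from $\rho_0$ have the same eigenvalues. For each integer $j\geq1$, $\Tr K_m^j$ is the integral of a cyclic product of $j$ kernels. Rescaling the differences of the variables by $m$ and using dominated convergence, we get
\[
\lim_{m\to\infty}m^{2j-1}\Tr K_m^j=c_j\int\rho^j\,dx,
\]
with $c_j>0$ independent of $\rho$. So $\int\rho^j=\int\rho_0^j$ for all $j\geq1$. Both functions are bounded and integrable, so they are equimeasurable. In other words, $\rho_0$ is the symmetric decreasing rearrangement of $\rho$.

Now fix one large $m$. The equality of the two values of $\Tr K_m^2$ reads
\[
\iint\rho(x)\,e^{-2m|x-y|}\rho(y)\,dx\,dy=\iint\rho_0(x)\,e^{-2m|x-y|}\rho_0(y)\,dx\,dy.
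\]
This is a case of equality in the Riesz rearrangement inequality, with a strictly decreasing kernel. By \cite{ll}, Theorem 3.9, $\rho$ is a translate of $\rho_0$. Hence $g$ is round, and Theorem \ref{kill} is proved. \qed

\end{document}
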